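# Free Products of Tensor Categories from a Free Module

Claude

*Autonomous unpublished manuscript*

**Abstract.** The category of reduced words is free on one generator for the actions of a family of semisimple tensor categories. Its endofunctors give a short construction of the free product of the family.

## Introduction

We give a short proof of Yamagami's theorem [11] that semisimple tensor categories have a free product, that is, a semisimple tensor category which contains them fully and whose simple objects are the reduced words in their simple objects. No duality is assumed, the family of factors is arbitrary, and rigidity and C\*-structures pass to the product.

The notion comes from the work of Bisch and Jones on intermediate subfactors [1], and Gnerre developed it for paragroups [4]. Yamagami defines the multiplicity spaces and associativity transformations recursively, and verifies the pentagonal relation by a case analysis resting on a coherence theorem for polygons. Two other constructions have appeared since.

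Ghosh, Jones and Reddy [3], following Izumi, Morrison and Penneys [6], span the morphism spaces by labeled non-crossing partitions. One then has to compose such partitions, analyze those joining two reduced words, and decompose an arbitrary word into reduced ones.

Valvekens [9], who works with rigid C\*-2-categories, lets each factor act from the left and from the right on the category $\mathcal M$ of spaces graded by reduced words. He makes every left action compatible with every right action, and takes the category of endofunctors generated by the left actions. He and Liu [5] adapt this method to Coxeter groups, separating reduced words by evaluation at the identity.

Our proof is closest to that of Valvekens, to whom the use of $\mathcal M$ and its module endofunctors is due. It also draws on van der Waerden's action on reduced words [10] and on the proof of Mac Lane's strictness theorem by module endofunctors ([7], [2, Theorem 2.8.5]). What we add is the observation that, for the right actions alone, $\mathcal M$ is *free on the empty word* (Lemma 1.1). The category of *all* its module endofunctors is therefore equivalent to $\mathcal M$, and it is a strict tensor category under composition. This is already the free product. No left actions or compatibilities between actions have to be constructed, no subcategory has to be generated and shown to be semisimple, and there is no diagram calculus.

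Lemma 1.1 and the proof of Theorem 2.1 make up the whole construction; the rest of the paper draws consequences. In §2 the same lemma gives uniqueness. In §3 we show that the recursively defined associativity transformations of [11] are those of our category, which proves their pentagonal relation. In §4 we recover the application to Fuss–Catalan algebras. No result of [3], [9] or [11] is used.

### Notation and Terminology

Categories and functors are $\mathbb C$-linear, and categories have finite direct sums. A *tensor category* is a monoidal category of this kind, and a *tensor functor* is a strong monoidal functor. A category is *semisimple* with *spectrum* $S$ if $S$ is a set of objects such that $\operatorname{Hom}(s,t)=\mathbb C\delta_{s,t}$ and every object is a finite direct sum of members of $S$. The spectrum of a semisimple tensor category is required to contain the unit $1$, and we put $S^\circ=S\setminus\{1\}$.

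Right module categories, module functors and module transformations have their usual meaning [2, §§7.1–7.2]. The action is written $n\triangleleft Y$, and $\operatorname{Fun}_{\mathcal C}$ denotes the category of $\mathcal C$-module functors. We use two elementary facts.

**(A)** *If $\mathcal M$ is semisimple with spectrum $W$, then $F\mapsto(F(w))_{w\in W}$ is an equivalence from the category of functors $\mathcal M\to\mathcal N$ to $\mathcal N^W$.* The inverse sends $(n_w)$ to $\bigoplus_w\operatorname{Hom}(w,-)\otimes n_w$.

**(B)** *If $\mathcal N$ is a right $\mathcal C$-module, then $F\mapsto F(1)$ is an equivalence $\operatorname{Fun}_{\mathcal C}(\mathcal C,\mathcal N)\to\mathcal N$.* The inverse is $n\mapsto n\triangleleft-$, since the module structure of $F$ gives a module isomorphism $F(Y)\cong F(1\otimes Y)\cong F(1)\triangleleft Y$. For $\mathcal N=\mathcal C$, the inverse $Y\mapsto Y\otimes-$ is a tensor equivalence from $\mathcal C$ to $\operatorname{Fun}_{\mathcal C}(\mathcal C,\mathcal C)$, in which the tensor product is composition.

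By the last statement, we may and do take tensor categories to be strict.

## 1. The Module of Words

Let $(\mathcal C_i)_{i\in I}$ be semisimple tensor categories with spectra $S_i$. Regard the sets $S_i^\circ$ as disjoint alphabets. A word is *reduced* if adjacent letters belong to different alphabets. Let $W$ be the set of reduced words, including the empty word $1$, and let $W_i$ be the set of those which do not end in a letter of $S_i^\circ$.

Let $\mathcal M$ be the category of finite-dimensional $W$-graded vector spaces. It is semisimple, and we identify its spectrum with $W$.

Fix $i$. Every reduced word is uniquely of the form $ws$ with $w\in W_i$ and $s\in S_i$, where $w1=w$. Hence there is an equivalence
$$\mathcal M\simeq\bigoplus_{w\in W_i}\mathcal C_i$$
under which $ws$ is the object $s$ of the $w$-th summand. Through it, $\mathcal M$ becomes a right $\mathcal C_i$-module, a direct sum of copies of $\mathcal C_i$, with isomorphisms $ws\cong w\triangleleft s$. Applying (B) to each summand, we get for every right $\mathcal C_i$-module $\mathcal N$ an equivalence
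$$\operatorname{Fun}_{\mathcal C_i}(\mathcal M,\mathcal N)\xrightarrow{\ \simeq\ }\mathcal N^{W_i},\qquad F\mapsto(F(w))_{w\in W_i}.\tag{1}$$

A *multimodule* is a category with a right $\mathcal C_i$-module structure for each $i$. A *multimodule functor* is a functor with a $\mathcal C_i$-module functor structure for each $i$. In neither case is any relation imposed between different indices. A morphism of multimodule functors is a natural transformation which is a $\mathcal C_i$-module transformation for every $i$. We write $\operatorname{Fun}_*(\mathcal M,\mathcal N)$ for the resulting category.

**Lemma 1.1** (Freeness). *For every multimodule $\mathcal N$, the evaluation*
$$\operatorname{Fun}_*(\mathcal M,\mathcal N)\to\mathcal N,\qquad F\mapsto F(1),$$
*is an equivalence.*

*Proof.* Given $n\in\mathcal N$, define objects $n_w$ by recursion on the last letter:
$$n_1=n,\qquad n_{ws}=n_w\triangleleft s\qquad(w\in W_i,\ s\in S_i^\circ).$$
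By (A) there is a functor $F$ with $F(w)\cong n_w$ for all $w\in W$. For each $i$, (1) gives a $\mathcal C_i$-module functor $F_i$ with $F_i(w)\cong n_w$ for $w\in W_i$. For such $w$ and $s\in S_i^\circ$ we then have $F_i(ws)\cong n_w\triangleleft s=n_{ws}$. Thus $F_i$ and $F$ take isomorphic values on all words. So $F\cong F_i$ by (A), and $F$ inherits a $\mathcal C_i$-module functor structure. Doing this for each $i$ makes $F$ a multimodule functor with $F(1)\cong n$.

Now let $F,G$ be multimodule functors and $f:F(1)\to G(1)$. Their module structures give isomorphisms $\theta^F:F(ws)\to F(w)\triangleleft s$ and $\theta^G:G(ws)\to G(w)\triangleleft s$, and any $\mathcal C_i$-module transformation $\eta:F\to G$ satisfies
$$\eta_{ws}=(\theta^G)^{-1}\circ(\eta_w\triangleleft\mathrm{id}_s)\circ\theta^F\qquad(w\in W_i,\ s\in S_i^\circ).\tag{2}$$
Taken over all $i$, these equations are a recursion on the last letter. By (A), exactly one natural transformation $\eta$ satisfies them together with $\eta_1=f$. For each $i$, (1) gives a $\mathcal C_i$-module transformation which agrees with $\eta$ on $W_i$. By (2) it agrees with $\eta$ on all words, so it equals $\eta$. Hence $\eta$ is a morphism of multimodule functors, and it is the only one with $\eta_1=f$. ∎

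## 2. Free Products

**Theorem 2.1** (Free Product). *Let $(\mathcal C_i)_{i\in I}$ be semisimple tensor categories. There are a semisimple tensor category $\mathcal P=\ast_{i\in I}\,\mathcal C_i$ and fully faithful tensor functors $\iota_i:\mathcal C_i\to\mathcal P$ such that the objects*
$$X_w=\iota_{i_1}(s_1)\otimes\dots\otimes\iota_{i_n}(s_n),\qquad w=s_1\cdots s_n\in W,\quad s_k\in S_{i_k}^\circ,$$
*form a spectrum of $\mathcal P$. If the $\mathcal C_i$ are rigid, so is $\mathcal P$. If they are C\*-tensor categories, then $\mathcal P$ can be taken to be a C\*-tensor category, with the $\iota_i$ unitary.*

*Proof.* Put
$$\mathcal P=\operatorname{Fun}_*(\mathcal M,\mathcal M),\qquad F\otimes G=F\circ G.$$
This is a strict tensor category. By Lemma 1.1, evaluation at $1$ is an equivalence $\mathcal P\to\mathcal M$. So $\mathcal P$ is semisimple, and its unit, which evaluates to the empty word, is simple.

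Let $\mathcal M_i\simeq\mathcal C_i$ be the summand of $\mathcal M$ indexed by $1\in W_i$, and let $\mathcal P_i\subset\mathcal P$ be the full subcategory of those $F$ with $F(1)\in\mathcal M_i$. Such an $F$ preserves $\mathcal M_i$, because $F(1\triangleleft Y)\cong F(1)\triangleleft Y$ for $Y\in\mathcal C_i$. Hence $\mathcal P_i$ is a tensor subcategory, and restriction is a strict tensor functor
$$\mathcal P_i\to\operatorname{Fun}_{\mathcal C_i}(\mathcal M_i,\mathcal M_i).$$
It is an equivalence, since evaluation at $1$ is an equivalence from each side to $\mathcal M_i$, by Lemma 1.1 and (B) respectively. We obtain a fully faithful tensor functor
$$\iota_i:\ \mathcal C_i\simeq\operatorname{Fun}_{\mathcal C_i}(\mathcal M_i,\mathcal M_i)\simeq\mathcal P_i\subset\mathcal P$$
with $\iota_i(Y)(1)\cong1\triangleleft Y$. For any $F\in\mathcal P$,
$$(F\otimes\iota_i(Y))(1)\cong F(1\triangleleft Y)\cong F(1)\triangleleft Y.$$
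Induction on the length of $w$ gives $X_w(1)\cong w$. Therefore the $X_w$ form a spectrum.

Objects with left and right duals are preserved by tensor functors, tensor products and finite direct sums. This proves the statement on rigidity.

In the C\*-case, let $\mathcal M$ consist of graded Hilbert spaces, and allow only C\*-categories with orthogonal direct sums, $*$-functors and unitary structure isomorphisms. Module transformations are then closed under pointwise adjoints. The isomorphisms in (A) and (B) become unitary when $\operatorname{Hom}(w,-)$ carries the inner product given by $f^*g$, so the arguments above hold with unitary isomorphisms throughout. Evaluation $\mathcal P\to\mathcal M$ is now a unitary equivalence, and $\mathcal P$ is a C\*-category with $\|\eta\|=\|\eta_1\|$. Since its objects are $*$-functors, $(\eta\otimes\zeta)^*=\eta^*\otimes\zeta^*$. Finally, $\iota_i$ is composed of unitary tensor equivalences and an inclusion. ∎

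Freeness also lets us map out of $\mathcal P$. For rigid C\*-tensor categories the next statement is contained in [9, Theorem B].

**Proposition 2.2** (Extension). *Let $\mathcal B$ be any tensor category and let $\Phi_i:\mathcal C_i\to\mathcal B$ be tensor functors. There is a tensor functor $\Psi:\mathcal P\to\mathcal B$ with $\Psi\iota_i\cong\Phi_i$ as tensor functors. In the C\*-case, $\Psi$ and these isomorphisms are unitary if the $\Phi_i$ are.*

*Proof.* We may assume that the $\Phi_i$ preserve the unit strictly. Make $\mathcal B$ a multimodule by $b\triangleleft Y=b\otimes\Phi_i(Y)$. By Lemma 1.1, choose $\Phi\in\operatorname{Fun}_*(\mathcal M,\mathcal B)$ with $\Phi(1)=1$, and put $\Psi(F)=\Phi(F(1))$. The multimodule functors $\Psi(F)\otimes\Phi(-)$ and $\Phi F$ agree at $1$, so there is a unique isomorphism
$$\tau^F:\Psi(F)\otimes\Phi(-)\to\Phi F\qquad\text{with }\tau^F_1=\mathrm{id}.$$
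Put $J_{F,G}=\tau^F_{G(1)}:\Psi(F)\otimes\Psi(G)\to\Psi(F\otimes G)$. Morphisms of multimodule functors are determined at $1$. Hence $\tau^F$ is natural in $F$, it is the identity for the unit of $\mathcal P$, and
$$\tau^{F\otimes G}_m\circ(J_{F,G}\otimes\mathrm{id})=\tau^F_{G(m)}\circ(\mathrm{id}\otimes\tau^G_m)\qquad(m\in\mathcal M).$$
For $m=H(1)$ this is the associativity axiom for $J$. So $(\Psi,J)$ is a tensor functor.

On $\mathcal P_i$, both $\Psi$ and $J$ depend only on restrictions to $\mathcal M_i$, by (B). To compute $\Psi\iota_i$ up to tensor isomorphism, we may therefore identify $\mathcal M_i$ with $\mathcal C_i$ and $\iota_i(Y)$ with $Y\otimes-$. Let $\varphi$ be the tensor structure of $\Phi_i$. By (B) there is a module isomorphism $\sigma:\Phi|_{\mathcal M_i}\to\Phi_i$ with $\sigma_1=\mathrm{id}$. Then
$$\sigma_{Y\otimes Z}\circ\tau^{Y\otimes-}_Z=\varphi_{Y,Z}\circ(\sigma_Y\otimes\sigma_Z),$$
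because both sides are module transformations in $Z$ and agree at $Z=1$. Thus $\sigma$ is a tensor isomorphism $\Psi\iota_i\cong\Phi_i$. In the C\*-case, $\tau^F$ and $\sigma$ are unitary because their components at $1$ are. ∎

**Corollary 2.3.** *The category $\mathcal P$ of Theorem 2.1 is unique up to a tensor equivalence compatible with the $\iota_i$. For any partition $I=\bigsqcup_jI_j$,*
$$\ast_{i\in I}\,\mathcal C_i\simeq\ast_j\big(\ast_{i\in I_j}\,\mathcal C_i\big).$$

*Proof.* If $(\mathcal B,\Phi_i)$ has the properties in the theorem, then $\Psi$ maps a spectrum bijectively to a spectrum, so it is an equivalence. The iterated product has these properties, since a reduced word splits uniquely into maximal subwords with all indices in one $I_j$. ∎

*Remark.* Taking for $\mathcal B$ the category of finite-dimensional vector spaces, we see that fiber functors on the factors extend to the free product. The extension is faithful because it kills no $X_w$.

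## 3. Pentagonal Relations

We now recall the recursive data of [11, §1] and show that they describe $\mathcal P$. We write $w$ for $X_w$ and regard each $\mathcal C_i$ as a full tensor subcategory of $\mathcal P$.

For $x,y\in W$, write $x\|y$ if the concatenation $xy$ is reduced and $x|y$ otherwise. The *triangular spaces* are defined by $[x,y;z]=\mathbb C\delta_{xy,z}$ if $x\|y$, and by
$$[x'a,by';z]=\bigoplus_{c\in S_i^\circ}\delta_{x'cy',z}\operatorname{Hom}(a\otimes b,c)\ \oplus\ \operatorname{Hom}(a\otimes b,1)\otimes[x',y';z]\tag{3}$$
for $a,b\in S_i^\circ$. We call (3) *expansion at $(a,b)$*.

Map $[x,y;z]$ to $\operatorname{Hom}_{\mathcal P}(x\otimes y,z)$ as follows. If $x\|y$ and $z=xy$, send $1\in\mathbb C$ to the identity. On the two parts of (3), put recursively
$$f\mapsto\mathrm{id}\otimes f\otimes\mathrm{id},\qquad f\otimes g\mapsto g\circ(\mathrm{id}\otimes f\otimes\mathrm{id}).$$

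**Lemma 3.1** (Fusion Rule). *These maps are isomorphisms $[x,y;z]\cong\operatorname{Hom}_{\mathcal P}(x\otimes y,z)$.*

*Proof.* If $x\|y$, then $x\otimes y$ is the simple object $xy$. Otherwise decompose $a\otimes b$ in $\mathcal C_i$. A summand $c\ne1$ contributes the simple object $x'cy'$ to $x\otimes y$. A summand $1$ contributes $x'\otimes y'$, to which induction applies. ∎

Fix $w\in W$ and put
$$L(x,y,z)=\bigoplus_u[x,y;u]\otimes[u,z;w],\qquad R(x,y,z)=\bigoplus_v[y,z;v]\otimes[x,v;w].$$
By Lemma 3.1 and semisimplicity, the formulas $\lambda(f\otimes g)=g\circ(f\otimes\mathrm{id})$ and $\rho(f\otimes g)=g\circ(\mathrm{id}\otimes f)$ define isomorphisms from $L$ and $R$ to $\operatorname{Hom}_{\mathcal P}(x\otimes y\otimes z,w)$.

The transformation $\alpha:L(x,y,z)\to R(x,y,z)$ of [11] is defined by induction on the length $|y|$. Below, $a,b,b',c$ are letters.

**(i)** If $y=1$, both spaces are $[x,z;w]$. If $y\neq1$, $x\|y$ and $y\|z$, both are $\mathbb C\delta_{xyz,w}$. In these cases $\alpha$ is the identity.

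**(ii)** Let $x\|y$ and $y|z$, with $y=y'b$ and $z=cz'$. Expansion at $(b,c)$ gives
$$L(x,y,z)=\bigoplus_{u\ne1}\delta_{xy'uz',w}[b,c;u]\ \oplus\ [b,c;1]\otimes L(x,y',z'),$$
and likewise for $R$. Then $\alpha=\mathrm{id}\oplus(\mathrm{id}\otimes\alpha)$. The case $x|y$, $y\|z$ is the mirror image.

**(iii)** Let $x=x'a$, $y=b$ and $z=cz'$, with $a,b,c\in S_i^\circ$. Expansion gives
$$L(x,y,z)=\bigoplus_{v\ne1}\delta_{x'vz',w}L_i(v)\ \oplus\ L_i(1)\otimes[x',z';w],$$
where $L_i(v)=\bigoplus_{u\in S_i}[a,b;u]\otimes[u,c;v]$, and likewise for $R$. Then $\alpha$ is given by the associativity transformations $L_i(v)\to R_i(v)$ of $\mathcal C_i$.

**(iv)** Let $x|y$ and $y|z$, with $x=x'a$, $y=by'b'$ and $z=cz'$. Expand $L(x,y,z)$ at $(a,b)$, apply $\alpha$ to the resulting factor $L(x',y'b',z)$, and expand at $(b',c)$. This gives
$$Q\ \oplus\ [a,b;1]\otimes[b',c;1]\otimes R(x',y',z'),$$
where
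$$\begin{aligned}Q={}&\bigoplus_{u,v\ne1}\delta_{x'uy'vz',w}[a,b;u]\otimes[b',c;v]\\&\oplus\bigoplus_{u\ne1}[a,b;u]\otimes[b',c;1]\otimes[x'uy',z';w]\\&\oplus\bigoplus_{v\ne1}[a,b;1]\otimes[b',c;v]\otimes[x',y'vz';w].\end{aligned}$$
The mirror procedure, which uses $\alpha^{-1}$ and is followed by an exchange of the first two tensor factors, takes $R(x,y,z)$ to the same space with $L(x',y',z')$ in place of $R(x',y',z')$. These two spaces are identified by $\alpha$ for $(x',y',z')$.

**Proposition 3.2.** *We have $\alpha=\rho^{-1}\lambda$. Thus the spaces $[x,y;z]$ and the maps $\alpha$ are the triangular spaces and associativity transformations of $\mathcal P$, and they satisfy the pentagonal relation.*

*Proof.* An elementary tensor in any of the spaces above determines a morphism $x\otimes y\otimes z\to w$: apply its factors in the order written, each tensored with identities. On $L$ and $R$ this is $\lambda$ and $\rho$. The map $\alpha$ is composed of four kinds of steps, and none of them changes the morphism.

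- An expansion does not, by the definition of the maps in Lemma 3.1.
- The exchange in (iv) does not, because the two morphisms act on disjoint tensor factors.
- An associativity transformation of $\mathcal C_i$ does not, by its definition and because $\iota_i$ is a tensor functor.
- The map $\alpha^{\pm1}$ for a shorter middle word does not, by induction.

Hence $\rho\alpha=\lambda$. Composition identifies each of the five spaces in a pentagon with $\operatorname{Hom}_{\mathcal P}(x_1\otimes x_2\otimes x_3\otimes x_4,w)$, and under these identifications every edge of the pentagon is the identity. ∎

The unit condition of [11] is the case $y=1$ of (i).

## 4. Bisch–Jones Planar Algebras

Let $a_1,\dots,a_m\in\mathbb C$. Consider words in colors $x_1,\dots,x_m$. Morphisms between them are linear combinations of non-crossing pairings which respect the colors, a closed loop of color $x_j$ having the value $a_j$. Adjoining direct sums and images of idempotents gives a rigid tensor category $\mathcal{FC}$.

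Let $U_n$ be the product of $n$ blocks, alternately $x_1\cdots x_m$ and $x_m\cdots x_1$. The Fuss–Catalan algebra of [1] is $FC_n(a_1,\dots,a_m)=\operatorname{End}(U_n)$. For one color we get the Temperley–Lieb category $\mathcal{TL}(a)$ and the algebras $TL_n(a)$. Put
$$E=\{2\cos\pi r:r\in\mathbb Q\setminus\mathbb Z\}.$$

We use the following classical fact (see [8]): *if $a\notin E$, then $TL_n(a)$ is semisimple for all $n$; if $0\ne a\in E$, then it is non-semisimple for all sufficiently large $n$.*

If $a\notin E$, then $a\neq0$, so $x^k$ is a summand of $x^{k+2}$ in $\mathcal{TL}(a)$. There are no non-zero morphisms between powers of different parity. Hence all endomorphism algebras in $\mathcal{TL}(a)$ are semisimple, and $\mathcal{TL}(a)$ is a semisimple tensor category.

**Proposition 4.1.** *If no $a_j$ lies in $E$, then $\mathcal{FC}\simeq\mathcal{TL}(a_1)*\dots*\mathcal{TL}(a_m)$. In particular, $FC_n$ is the endomorphism algebra of the $n$-fold product $X\otimes X^*\otimes X\otimes\cdots$ in the free product, where $X=x_1\otimes\dots\otimes x_m$.*

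*Proof.* Proposition 2.2 extends the functors $\mathcal{TL}(a_j)\to\mathcal{FC}$ to a tensor functor $\Psi$ on the free product. For a simple object $w$, rigidity and semisimplicity make $1$ a summand of $w\otimes w^*$. So $\Psi(w)\ne0$, and $\Psi$ is faithful.

Every pairing is a composite of diagrams with a single cup or cap, and these lie in the image of $\Psi$. Thus $\Psi$ is bijective on morphisms between words in the $x_j$. Both categories are obtained from these words by taking direct sums and images of idempotents, so $\Psi$ is an equivalence. ∎

**Corollary 4.2.** *The algebras $FC_n(a_1,\dots,a_m)$ are semisimple for all $n\ge1$ if and only if no $a_j$ lies in $E$.*

*Proof.* Sufficiency follows from Proposition 4.1. For necessity, suppose that $a_j\in E$.

First assume $a_1\cdots a_m=0$. The points of $U_2$ admit exactly one pairing among themselves. The diagram which uses this pairing at both top and bottom spans a non-zero ideal of $FC_2$ with square zero, so $FC_2$ is not semisimple.

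Otherwise $1$ is a summand of every $x_kx_k$. As in [11], we can then remove the words between consecutive occurrences of $x_j$: for odd $n$, the object $U_n$ has the summand
$$x_1\cdots x_{j-1}\,x_j^{\,n}\,x_{j+1}\cdots x_m.$$
Its endomorphism algebra is $TL_n(a_j)$, since each other color occurs once and must form a through string. For large $n$ this corner of $FC_n$ is not semisimple, so neither is $FC_n$. ∎
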